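\documentclass[11pt]{elsarticle}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\ev}[1]{\langle #1 \rangle}

\begin{document}

\title{Neutral Naturalness Beyond the Little Hierarchy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Neutral naturalness protects the Higgs mass with top partners that carry no Standard Model (SM) color, but its known realizations must be completed at about 5--10 TeV. We show that this limit is not intrinsic. Identical copies of the SM are arranged on a tree and coupled through renormalizable Higgs portals, and their exchange symmetries are softly broken one rung at a time. Each rung passes on only a fraction of any shift in the Higgs mass parameter. In the limit of many copies we prove, to all orders in the SM couplings, that the weak scale is bounded by the soft terms of the lowest rung, while the quadratically divergent mass may vary over a range set by the cutoff. With the measured couplings, and at leading logarithmic accuracy, the cutoff can be $10^8$ GeV with no new SM charged state below it. The Barbieri-Giudice sensitivity to every mass parameter and portal coupling is then at most 2, and we estimate the sensitivity to the SM couplings to be about 10 or less. The price is at least $10^{19}$ sectors and a ladder of technically natural soft terms whose origin we do not specify.
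\end{abstract}

\maketitle
\tableofcontents

\section{Introduction\label{s.intro}}
When the Standard Model (SM) is viewed as an effective theory with a cutoff $\Lambda$, one of its parameters stands apart from the rest. The Higgs mass parameter $\mu^2$ receives the top-loop correction
\beq
\delta\mu^2=\frac{3\lambda_t^2}{8\pi^2}\Lambda^2~,
\eeq
which exceeds the measured value once $\Lambda$ approaches a TeV. The resulting sensitivity to a parameter $p$ is commonly quantified by~\cite{BG}
\beq
\Delta_p=\left|\frac{p}{\mu^2}\frac{\partial\mu^2}{\partial p}\right|~,
\eeq
and a theory with $\Delta\lesssim10$ is usually considered natural.

Neutral naturalness, reviewed in~\cite{Review}, cancels the top loop with symmetry partners that are neutral under SM color. Its prototype is the twin Higgs~\cite{Twin}, in which a $\mathbb{Z}_2$ exchanges the SM with a copy and the Higgs is a pseudo-Nambu-Goldstone boson (pNGB) of a symmetry broken at a scale $f$. Separating $f$ from the weak scale $v$ costs $\Delta\approx f^2/v^2$, and the cutoff satisfies $\Lambda\lesssim4\pi f$. The tuning therefore still grows like $\Lambda^2$. Reference~\cite{Review} concludes that colorless partners explain only a little hierarchy, with colored states typically following at a few TeV. Recent work continues to place the limit at 5--10 TeV~\cite{Asadi26}.

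Much effort has gone into reducing the coefficient of this growth. Proposals include hard $\mathbb{Z}_2$ breaking~\cite{Katz}, tadpoles~\cite{Tadpole}, and new sources of the Higgs quartic~\cite{Quartic}. Gegenbauer potentials remove the tuning for $f\approx1$ TeV~\cite{Gegenbauer}, though it returns as $f^2$ at larger $f$. One can also add sectors~\cite{FootVolkas,Orbifold}, but the permutation symmetric model of~\cite{FootVolkas} remains limited to about 5 TeV however many are included.

A more ambitious idea is to repeat the protection in stages, called turtles. Two-stage little Higgs models reach 30--100 TeV, with new SM charged states and some residual tuning~\cite{KSS,BatraKaplan}. Reference~\cite{BatraKaplan} also sketches a taller toy tower, without color or fermions, in which each stage has a collective quartic and its own technically natural soft term. Closest to our work is the twin turtle of Asadi, Craig, and Li~\cite{Turtles}, which uses four copies of the SM. These authors observe that stacking softly broken twin stages simply multiplies the tunings. They turn instead to a hard breaking quartic, but this restores a quadratic divergence and leaves the cutoff of the scalar loops at a few TeV. They mention collective breaking as an alternative, without pursuing it.

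In this paper we construct a twin stage that can be repeated. It contains a quartic that acts like those of~\cite{Katz,Turtles}, but which is made exactly symmetric by sectors that acquire no vacuum expectation value (VEV). The tuning of the resulting ladder does not grow with the number of stages. For $\Lambda=10^8$ GeV, where the SM has $\Delta\sim10^{10}$, we find $\Delta\leq2$ for all mass parameters and portal couplings. This extends the reach of neutral naturalness by four orders of magnitude in energy.

The construction is a proof of principle and is far from economical. It uses more sectors than $N$naturalness~\cite{Nnat}, which also reaches high scales without colored partners. In that scenario, however, the light Higgs is a statistical accident and its mass is as sensitive to the cutoff as in the SM. Here the sensitivity is removed by a symmetry.

We begin, in Sec.~\ref{s.model}, by defining the model. Section~\ref{s.vac} determines its vacuum, and the response of that vacuum to each parameter, in the limit of many sectors. These results are evaluated for the SM couplings in Sec.~\ref{s.tuning}, and corrections to the limit are treated in Sec.~\ref{s.rad}. Connections to experiment are outlined in Sec.~\ref{s.pheno} and we conclude in Sec.~\ref{s.sum}.

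\section{Model\label{s.model}}
The model consists of $N$ copies of the SM, each with its own gauge group and Higgs doublet $H_a$. We first describe the symmetric theory and then its soft breaking.

\subsection{A Tree of Twin Sectors}
A block of level zero is a set of $N_0$ sectors. A block of level $j$ consists of four blocks of level $j-1$, grouped into two pairs, and so has $N_j=4^jN_0$ sectors. The whole theory is one block of level $n$, with $N=4^nN_0$. We impose the discrete symmetry $\Gamma$ generated by permuting the sectors of a level-zero block, exchanging the members of any pair, and exchanging the two pairs of any block. Because $\Gamma$ can take any sector to any other, all sectors have the same gauge and Yukawa couplings.\footnote{We set hypercharge kinetic mixing to zero.}

Let $x_a=|H_a|^2$, and let $X_D$ be the average of $x_a$ over a block $D$. The symmetric potential is
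\beq
V_\text{sym}=\sum_a\left(-M_0^2x_a+\lambda x_a^2\right)+\kappa_\ast NX_\text{all}^2+\sum_{j=1}^n\frac{\kappa_jN_{j-1}}{2}\sum_{(D,D')}\left(X_D-X_{D'}\right)^2~,\label{e.V}
\eeq
where the last sum runs over all pairs of level $j-1$ blocks. The couplings are positive and are defined at $\Lambda$. We write the portal terms as $x^TKx$. The matrix $K$ has the eigenvalue $\kappa_\ast$ on the uniform vector, the eigenvalue $\kappa_j$ on the $2\cdot4^{n-j}$ vectors that distinguish the members of a pair, and otherwise vanishes. In particular, $K$ is positive semidefinite and each of its rows sums to $\kappa_\ast$.

The symmetry allows one more quartic at each level, with eigenvalue $\epsilon_j$, which compares the two pairs of a block. We assume $|\epsilon_j|\ll\lambda$ and omit it. This is the usual assumption of collective symmetry breaking~\cite{LittleHiggs}. For a block made of the pairs $(A,C)$ and $(B,B')$ we have
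\beq
(X_A-X_C)^2+(X_B-X_{B'})^2=\tfrac12(X_A+X_B-X_C-X_{B'})^2+\tfrac12(X_A+X_{B'}-X_C-X_B)^2~.
\eeq
The first term on the right is invariant under continuous rotations of the $A$ doublets into those of $B$, and the second under rotations into $B'$. Either symmetry forbids $\epsilon_j$. Its radiatively induced value is computed in Sec.~\ref{s.rad}.

\subsection{Soft Breaking}
Let $A_j$ be the level-$j$ block that contains the visible sector. We label its parts as
\beq
A_j=\left(A_{j-1},\,C_j\right)\cup\left(B_j,\,B_j'\right)~,
\eeq
and call this division rung $j$. The soft terms are
\beq
V_\text{soft}=\sum_{j=1}^nN_{j-1}\left[m_j^2\left(X_{A_{j-1}}+X_{C_j}\right)-\kappa_jt_j\left(X_{A_{j-1}}-X_{C_j}\right)\right]~.\label{e.soft}
\eeq
Here $m_j^2$ is the familiar soft mass of the twin Higgs, while $t_j$, which also has dimension two, resembles a Fayet-Iliopoulos term. Together with $M_0^2$, these are all the mass terms allowed by the subgroup of $\Gamma$ that maps $A_0$ to itself.

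If the soft terms of rungs $1,\ldots,j$ vanish, every exchange within $A_j$ is an exact symmetry, no matter how large the higher soft terms are. It is therefore technically natural~\cite{tHooft} for the soft terms to decrease from the cutoff at $j=n$ to the weak scale at $j=1$. This alone does not make the Higgs light, because the symmetric mass $M_0^2$ is unprotected. We must show that the vacuum screens it.

\section{Vacuum Structure\label{s.vac}}
The portals involve only block averages, so they can be treated exactly when $N_0\to\infty$ at fixed $\kappa_j$, as in the O($N$) model~\cite{CJP}. We work in this limit throughout the section. No expansion is made in the SM couplings or in $\kappa_j$.

\subsection{Gap Equations}
For any constant vector $\bar x$ we may write
\beq
x^TKx=2\bar x^TKx-\bar x^TK\bar x+(x-\bar x)^TK(x-\bar x)~.
\eeq
Dropping the last term, which is nonnegative, decouples the sectors and gives a lower bound on the vacuum energy. When $\bar x=\ev{x}$ the product of the decoupled vacua exceeds this bound by a term of order $\text{Tr}K$. This is independent of $N_0$, while the energy is proportional to $N_0$. Each sector therefore behaves as an isolated SM with its own potential $-\mu_a^2|H_a|^2+\lambda|H_a|^4$.

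All we need to know about such a sector is the function
\beq
F(\mu^2)=\ev{|H|^2}_{\mu^2}-\ev{|H|^2}_{0}~.
\eeq
The operator is normalized at $\Lambda$, and $\mu^2$ is measured from the point at which the renormalized mass vanishes. The vacuum energy is a minimum of functions linear in $\mu^2$, so it is concave and $F$ is nondecreasing. We take $F$ to be continuous. At tree level $F=\mu^2/(2\lambda)$ for $\mu^2>0$ and $F=0$ for $\mu^2<0$.

Self-consistency requires
\beq
\mu_a^2=M^2-\frac{\partial V_\text{soft}}{\partial x_a}-2\sum_bK_{ab}F(\mu_b^2)~.\label{e.gap}
\eeq
Since the rows of $K$ have equal sums, all quadratic divergences are collected in one parameter,
\beq
M^2=M_0^2+\left(\frac{3\lambda_t^2}{8\pi^2}-\frac{\kappa_\ast}{4\pi^2}+\ldots\right)\Lambda^2~.\label{e.M}
\eeq

Equation~\eqref{e.gap} has at most one solution. The differences between two solutions would satisfy $\delta\mu^2=-2K\delta F$, so that $\delta F^T\delta\mu^2=-2\delta F^TK\delta F$. The left side is nonnegative because $F$ is nondecreasing, and the right side is nonpositive. Hence $K\delta F=0$ and $\delta\mu^2=0$.

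The solution must then respect the unbroken symmetry, so it is uniform on $A_0$, on each $C_j$, and on each $B_j\cup B_j'$. Let $s_j$ be the part of $\mu_a^2$ that comes from $M^2$, $\kappa_\ast$, and the rungs above $j$, which is common to all of $A_j$. The remaining terms vanish on $B_j$ and $B_j'$, so $s_j$ is their full mass parameter. Likewise, $s_0$ is the mass parameter of the visible Higgs. We denote that of $C_j$ by $c_j$, and the average of $F$ over $A_j$ by $u_j$. The gap equations become
\begin{align}
s_{j-1}&=s_j-m_j^2+\kappa_j\left[t_j-u_{j-1}+F(c_j)\right]~,\label{e.s}\\
c_j&=s_j-m_j^2-\kappa_j\left[t_j-u_{j-1}+F(c_j)\right]~,\label{e.c}\\
u_j&=\tfrac12F(s_j)+\tfrac14\left[u_{j-1}+F(c_j)\right]~,\label{e.u}
\end{align}
with $u_0=F(s_0)$ and $M^2=s_n+2\kappa_\ast u_n$.

The mechanism is easily seen at tree level. If $C_j$ has no VEV then $F(c_j)=0$, and Eq.~\eqref{e.s} gives $\delta s_{j-1}+\kappa_j\delta u_{j-1}=\delta s_j$. If $s_{j-1}>0$, at least half of the sectors in $A_{j-1}$ have $F=s_{j-1}/(2\lambda)$. A shift in $s_j$ therefore reaches the next rung reduced by a factor of at least $1+\kappa_j/(4\lambda)$. Had $C_j$ also acquired a VEV, it would have followed $A_{j-1}$ and the portal would have done little. We now show that the required pattern of VEVs persists, including loops, over a wide range of $M^2$.

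\subsection{A Bound on the Weak Scale}
Define
\beq
\tau_j=t_j-\frac{m_j^2}{\kappa_j}-\left|F(-2m_j^2)\right|~,\qquad\tau_0=0~,
\eeq
and choose an auxiliary scale $m_0^2>0$. We require the soft terms of each rung to satisfy
\begin{align}
\tau_j&>\tfrac14\tau_{j-1}~,\label{e.ca}\\
t_j&<\tfrac12F(m_{j-1}^2)+\left|F(-m_{j-1}^2)\right|+m_{j-1}^2/\kappa_j~,\label{e.cb}\\
t_j&\geq2\left|F(-m_{j-1}^2)\right|+m_{j-1}^2/\kappa_j~.\label{e.cc}
\end{align}
These inequalities compare neighboring rungs and make no reference to $M^2$.

The equations of rungs $1,\ldots,j$ determine $u_j$ as a function $\phi_j(s_j)$. We show by induction that $\phi_j$ is continuous and nondecreasing, with
\beq
\phi_j(0)\leq\tfrac14\tau_j~,\qquad\phi_j(m_j^2)\geq\tfrac12F(m_j^2)~.\label{e.ind}
\eeq
This is true for $\phi_0=F$. Suppose it holds for $j-1$, and write $a=s_{j-1}$ and $s=s_j$. The sum of Eqs.~\eqref{e.s} and~\eqref{e.c} gives $c_j=2(s-m_j^2)-a$, after which Eq.~\eqref{e.s} reads
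\beq
E_j(a,s)\equiv\phi_{j-1}(a)-F\left(2s-2m_j^2-a\right)+\frac{a-s+m_j^2}{\kappa_j}-t_j=0~.\label{e.E}
\eeq
The function $E_j$ increases strictly from $-\infty$ to $\infty$ with $a$, and decreases with $s$. It therefore has a single root $a(s)$, which is continuous and increasing. The difference of Eqs.~\eqref{e.s} and~\eqref{e.c} is
\beq
F(c_j)+\frac{c_j}{2\kappa_j}=\phi_{j-1}(a)+\frac{a}{2\kappa_j}-t_j~,
\eeq
so $c_j$ also increases with $s$. By Eq.~\eqref{e.u}, $\phi_j$ is nondecreasing.

Next, we evaluate $E_j$ at two points. Condition~\eqref{e.ca} gives $E_j(0,0)=\phi_{j-1}(0)-\tau_j<0$, and condition~\eqref{e.cb} gives $E_j(m_{j-1}^2,m_j^2)>0$. Consequently,
\beq
0\leq s_j\leq m_j^2\quad\Longrightarrow\quad0<s_{j-1}<m_{j-1}^2\ \ \text{and}\ \ c_j<0~.\label{e.trap}
\eeq
To close the induction we use Eq.~\eqref{e.E} to write
\beq
4\phi_j(s)=2F(s)+t_j+2F(c_j)-\frac{a-s+m_j^2}{\kappa_j}~.
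\eeq
At $s=0$ we have $a>0$ and $c_j<-2m_j^2$, so the right side is at most $\tau_j$. At $s=m_j^2$ we have $c_j=-a>-m_{j-1}^2$, so by condition~\eqref{e.cc} it is at least $2F(m_j^2)$. This establishes Eq.~\eqref{e.ind}.

Finally, $M^2=s_n+2\kappa_\ast\phi_n(s_n)$ is strictly increasing in $s_n$. By Eq.~\eqref{e.ind}, its root lies in $[0,m_n^2]$ whenever
\beq
\tfrac12\kappa_\ast\tau_n\leq M^2\leq M^2_\text{max}\equiv m_n^2+\kappa_\ast F(m_n^2)~.\label{e.range}
\eeq
Equation~\eqref{e.trap} then applies to each rung in turn. For \emph{every} $M^2$ in this range all the $B_j$ have VEVs, none of the $C_j$ do, and the visible sector satisfies
\beq
0<s_0<m_0^2~,\qquad F(s_0)<t_1~,\label{e.main}
\eeq
where the last inequality follows from Eq.~\eqref{e.E} with $j=1$.

This is our central result. Electroweak symmetry is broken, at a scale bounded by the lowest rung, while the allowed range of $M^2$ is set by the highest rung. We extend the ladder until
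\beq
F(m_n^2)=\frac{\Lambda^2}{4\pi^2}~.\label{e.top}
\eeq
For $\kappa_\ast\gtrsim\frac32\lambda_t^2$ this makes $M^2_\text{max}$ larger than each quadratic divergence in Eq.~\eqref{e.M}, so no cancellation is needed there.

\subsection{Response to the Parameters\label{ss.response}}
We now bound the derivatives of $s_0$. Define
\beq
\chi_j^+=F'(s_j)~,\qquad\chi_j^-=F'(c_j)~,\qquad w_j=\frac{1}{\kappa_j}+2\chi_j^-~.
\eeq
We assume $\chi_{j-1}^+\geq2\chi_j^-$ and $2\chi_j^+\geq w_j$, both of which are amply satisfied below. Differentiating Eqs.~\eqref{e.E} and~\eqref{e.u} gives
\beq
T_j\equiv\frac{\partial s_{j-1}}{\partial s_j}=\frac{w_j}{\phi_{j-1}'+\chi_j^-+1/\kappa_j}~,\qquad
\phi_j'=\frac{\chi_j^++\chi_j^-}{2}+\frac{T_j}{4}\left(\phi_{j-1}'-\chi_j^-\right)~.\label{e.T}
\eeq
Starting from $\phi_0'=\chi_0^+$, it follows inductively that $\phi_j'\geq\chi_j^+/2\geq\chi_{j+1}^-$. A shift in $s_j$ reaches the visible sector multiplied by $P_j=T_1T_2\cdots T_j$.

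A change made within $A_j$ also acts back on $s_j$ through the higher rungs. Let $K_>$ be the part of $K$ that comes from $\kappa_\ast$ and those rungs. The vector $-2K_>\delta F$ equals $\delta s_j$ on $A_j$ and $\delta\mu_a^2$ elsewhere. Contracting it with $\delta F$ we find
\beq
N_j\,\delta s_j\,\delta u_j=-2\delta F^TK_>\delta F-\sum_{a\notin A_j}F'(\mu_a^2)\left(\delta\mu_a^2\right)^2\leq0~.
\eeq
If the change shifts $\phi_j$ by $\delta\phi$ at fixed $s_j$, then $\delta u_j=\phi_j'\delta s_j+\delta\phi$, and the inequality becomes
\beq
\delta s_j=-\xi\,\frac{\delta\phi}{\phi_j'}~,\qquad0\leq\xi\leq1~.\label{e.back}
\eeq

Consider first a change in $t_j$. At fixed $s_j$ it shifts $s_{j-1}$ by $\delta a=T_j\delta t_j/w_j$ and gives $\delta\phi=(\phi'_{j-1}-\chi_j^-)\delta a/4$. Including Eq.~\eqref{e.back}, the total shift is
\beq
\delta s_{j-1}=\delta a\left[1-\xi\,\frac{T_j(\phi_{j-1}'-\chi_j^-)}{4\phi_j'}\right]~.
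\eeq
For $m_j^2$ we note that $s_{j-1}$ and $c_j$ depend only on $s_j-m_j^2$. This implies $\delta\phi=-(\phi_j'-\chi_j^+/2)\delta m_j^2$ and
\beq
\delta s_{j-1}=-T_j\,\delta m_j^2\left[1-\xi\left(1-\frac{\chi_j^+}{2\phi_j'}\right)\right]~.
\eeq
By Eq.~\eqref{e.T} both square brackets lie between zero and one. Together with $\partial s_n/\partial M^2=1/(1+2\kappa_\ast\phi_n')$, this yields
\beq
\left|\frac{\partial s_0}{\partial t_j}\right|\leq\frac{P_j}{w_j}~,\qquad
\left|\frac{\partial s_0}{\partial m_j^2}\right|\leq P_j~,\qquad
\left|\frac{\partial s_0}{\partial M^2}\right|\leq\frac{P_n}{1+\kappa_\ast\chi_n^+}~.\label{e.der}
\eeq
Equation~\eqref{e.E} shows that a change in $\kappa_j$ is equivalent to $\delta t_j=(s_{j-1}-s_j+m_j^2)\delta\kappa_j/\kappa_j^2$.

A change in a SM coupling shifts $M^2$ and also changes the function $F$ itself, by an amount we call $\widehat F$. On $A_0$ this gives $\delta\phi=\widehat F(s_0)$, and on $B_j\cup B_j'$ it gives $\delta\phi=\widehat F(s_j)/2$. On $C_j$ it acts as $\delta t_j=\widehat F(c_j)$ together with an additional $\delta\phi=\widehat F(c_j)/4$. These last two effects have opposite signs, and the first has the larger bound because $4\phi_j'\geq w_j$. Thus, at fixed $M^2$,
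\beq
|\delta s_0|\leq\frac{|\widehat F(s_0)|}{\chi_0^+}+\sum_{j=1}^nP_j\left[\frac{|\widehat F(s_j)|}{\chi_j^+}+\frac{|\widehat F(c_j)|}{w_j}\right]~.\label{e.derF}
\eeq

\section{Tuning\label{s.tuning}}
The results above apply for any $F$. We now evaluate them for the SM at leading logarithmic accuracy, taking all portal couplings equal to $\kappa$ at the cutoff.

\subsection{The Response of a Single Sector}
Write the running mass parameter at the scale $Q$ as $Z(Q)\mu^2$, with $Z(\Lambda)=1$. In the range we consider $Z\leq1$. The four real scalars cause the vacuum energy $\Omega$ to run as $d\Omega/d\ln Q=Z^2\mu^4/(8\pi^2)$, and for $\mu^2>0$ the VEV contributes a further $-Z^2\mu^4/(4\lambda)$. Differentiating with respect to $\mu^2$ we find $F=\chi^\pm\mu^2$ for $\mu^2\gtrless0$, where
\beq
\chi^-=\frac{1}{4\pi^2}\int_Q^\Lambda Z^2\,d\ln Q'~,\qquad\chi^+=\chi^-+\frac{Z^2(Q)}{2\lambda(Q)}~,
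\eeq
and $Q$ is of order the masses in the sector. The combination $w=1/\kappa+2\chi^-$ has a simple meaning: $Z^2/w$ is the running portal coupling $\kappa(Q)$.

Both condition~\eqref{e.cb} and the lower bound on the denominator of $T_j$ involve
\beq
\frac{\chi^+}{2}+\chi^-+\frac1\kappa\geq R\,w~,\qquad R\equiv\frac34+\frac{Z^2}{4\lambda w}~.
\eeq
For rung $j$ we evaluate $\lambda$ and $Z$ at $m_{j-1}$ and $w$ at $m_j$. Then $T_j\leq1/R_j$ and $\tau_j=t_j-w_jm_j^2$, and the essential requirement on $t_j$ is
\beq
w_jm_j^2<t_j<R_jw_jm_{j-1}^2~.\label{e.window}
\eeq
Each rung can therefore raise the squared mass scale by a factor of up to $R_j$.

\subsection{Sensitivity of the Higgs Mass}
We leave some room in Eq.~\eqref{e.window} by setting $\theta=2/3$ and choosing
\beq
m_j^2=r_jm_{j-1}^2~,\qquad\tfrac32\leq r_j\leq\theta R_j~,\qquad t_j=\frac{w_jm_j^2}{\sqrt\theta}\qquad(j\geq2)~,\label{e.ladder}
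\eeq
along with $t_1=2w_1m_1^2$ and $m_0=m_1$. Condition~\eqref{e.cb} then holds provided $R_1>2$. Conditions~\eqref{e.ca} and~\eqref{e.cc} hold if $w_jm_j^2$ grows by at least a factor of $1.12$ per rung. Both requirements are met in the benchmarks below.

For $j=1$, Eq.~\eqref{e.E} reduces to
\beq
s_0=T_1\left(m_1^2+s_1\right)~,\qquad\text{so that}\qquad T_1m_1^2<s_0<2T_1m_1^2~.\label{e.s0}
\eeq
Since $r_jT_j\leq\theta$, it follows that $P_jm_j^2/s_0\leq\theta^{j-1}$. The visible mass parameter is $\mu^2=Zs_0$, and Eq.~\eqref{e.der} gives
\beq
\Delta_{m_j^2}\leq\theta^{j-1}~,\qquad\Delta_{t_j},\,\Delta_{\kappa_j}\leq2\theta^{j-1}~,\qquad\Delta_{M^2}\leq\theta^{n-1}~.\label{e.Delta}
\eeq
The last bound uses $M^2\leq m_n^2(1+\kappa_\ast\chi^+_n)$, and so it also applies to each quadratic divergence in Eq.~\eqref{e.M}. The coupling $\kappa_\ast$ enters through two terms of at most this size, so $\Delta_{\kappa_\ast}\leq2\theta^{n-1}$.

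For a SM coupling, let $\sigma_\pm$ and $\sigma_Z$ bound the logarithmic derivatives of $\chi^\pm$ and $Z$ with respect to its value at $\Lambda$. Using $|c_j|<3m_j^2$ and $2\chi^-_j<w_j$ in Eq.~\eqref{e.derF}, we find
\beq
\Delta_\text{SM}\leq\sigma_Z+\sigma_++\frac{\sigma_++\frac32\sigma_-}{1-\theta}+\theta^{n-1}~.\label{e.DeltaSM}
\eeq
The largest effect comes from $\lambda_t^2$. The running quartic is mostly generated by a loop proportional to $\lambda_t^4$, which suggests $\sigma_+\approx2$, while the top contribution to $\ln Z$ gives $\sigma_-,\sigma_Z\lesssim0.3$. With these estimates the bound is about 10. The logarithmic dependence on $\Lambda$ is of the same form, with smaller coefficients.

These results illustrate two general points. First, none of the bounds grows with $n$. The tunings of successive stages form a convergent series, in contrast to the product found in~\cite{Turtles} for ordinary twin stages. Second, the quadratic sensitivity to the cutoff \emph{decreases} as the ladder gets taller.

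With so many parameters one might still worry that many mild coincidences multiply into a severe one. We can test this by computing the volume of the set of $(t_1,\ldots,t_n)$ for which $0<s_j<m_j^2$ for all $j<n$, at fixed $m_j^2$ and $s_n$. We trade $s_0$ for $t_1$, then $s_1$ for $t_2$, and so on. By Eq.~\eqref{e.E} the Jacobian of each step is $w_j/T_j\geq R_jw_j$. Therefore
\beq
\text{Vol}\geq\prod_{j=1}^nR_jw_jm_{j-1}^2>\prod_{j=1}^nt_j~.
\eeq
On average, each $t_j$ may range over an interval longer than its own value. A ladder with $r_j\gg R_j$ would instead have a relative volume of order $\prod R_j/r_j$, so this test does detect tuning when it is present.

\subsection{Benchmarks}
We take $\kappa=\pi^2$. The portal loop parameter $\kappa/(2\pi^2)$, which has been resummed, is then $1/2$ at the cutoff, and the Landau pole lies near $7\Lambda$. Using $Z\leq1$ we have
\beq
w(Q)\leq\frac{\ln(\Lambda/Q)+2}{2\pi^2}~.
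\eeq
Reference~\cite{HuangZhou} gives the running SM parameters at $Q=(125,\,10^5,\,10^8)$ GeV as
\beq
\lambda=(0.1326,\ 0.0499,\ 0.0153)~,\qquad\mu^2=(8525,\ 9740,\ 10213)\text{ GeV}^2~.
\eeq
In this range $\lambda$ is convex and $\ln Z$ is concave in $\ln Q$, so linear interpolation underestimates $R$. The resulting bounds are collected in Table~\ref{t.bench}. Since $R$ increases with $Q$, each row may be used for any step that starts above its scale.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c||c|c|c|c||c|c|}\hline
$\Lambda$ [GeV] & $Q$ [GeV] & $\lambda\leq$ & $Z^2\geq$ & $w\leq$ & $R\geq$ & $r$ & steps\\ \hline\hline
$10^8$ & 125 & 0.133 & 0.69 & 0.79 & 2.3 & 1.5 & 10\\
 & $10^3$ & 0.107 & 0.75 & 0.69 & 3.2 & 2.1 & 6\\
 & $10^4$ & 0.079 & 0.82 & 0.57 & 5.3 & 3.5 & 4\\
 & $10^5$ & 0.050 & 0.90 & 0.46 & 10.5 & 7.0 & 4\\ \hline
$10^5$ & 125 & 0.133 & 0.76 & 0.44 & 3.9 & 2.6 & 4\\
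 & $10^3$ & 0.107 & 0.83 & 0.34 & 6.4 & 4.2 & 3\\ \hline
\end{tabular}
\caption{Leading logarithmic bounds for two cutoffs, using central values of the SM parameters. The last two columns give a ratio $r\leq\frac23R$ and the number of steps taken with it.}
\label{t.bench}
\end{table}

For $\Lambda=10^8$ GeV the measured Higgs mass corresponds to $s_0=10213\text{ GeV}^2$. The first row gives $1/T_1=1+Z^2/(2\lambda w)>4.28$, so Eq.~\eqref{e.s0} requires $m_1>147$ GeV. The four groups of steps in the table then carry $m_j$ beyond $1.1$ TeV, $10$ TeV, $126$ TeV, and $6.2\times10^6$ GeV. At the top of the ladder $\chi^+>9$, so Eq.~\eqref{e.top} is satisfied for some $m_n<5.4\times10^6$ GeV. We can land on this value by reducing a few of the larger ratios. Thus $n=25$ rungs suffice, and
\beq
\Lambda=10^8\text{ GeV}:\qquad\Delta_{m_j^2},\,\Delta_{t_j},\,\Delta_{\kappa_j}\leq2~,\qquad\Delta_{M^2}<10^{-4}~.
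\eeq
The lower end of the range~\eqref{e.range} is below $0.01M^2_\text{max}$. In other words, the symmetric Higgs mass can be varied by two orders of magnitude with almost no effect on the weak scale.

For $\Lambda=100$ TeV the same reasoning gives $m_1>190$ GeV and $m_n<8.1$ TeV, and $n=8$ suffices. The soft terms need not be chosen rung by rung. At this cutoff the geometric sequence $m_j^2=2m_{j-1}^2$, $t_j=\hat t\,m_j^2$ satisfies conditions~\eqref{e.ca}--\eqref{e.cc} for any $0.44<\hat t<0.71$.

We have not computed the finite threshold corrections to $F$. We expect them to shift $R$ by tens of percent, which would change the number of rungs but not the mechanism.

\section{Radiative Stability\label{s.rad}}
It remains to determine how large $N_0$ must be. In particular, the analysis would be of little use if the $1/N_0$ corrections were enhanced by $\Lambda^2/\mu^2$.

A spurion argument excludes this to all orders in perturbation theory. Equations~\eqref{e.s} and~\eqref{e.c} compare blocks that are exchanged by elements of $\Gamma$ acting only within $A_j$. Their corrections must therefore vanish when all sectors of $A_j$ have equal masses and VEVs, whatever the state of the other sectors. Loops with momenta far above $m_j$ are analytic in the differences within $A_j$. They contribute terms linear in these differences, with dimensionless coefficients, plus terms suppressed by the heavy scales. Such loops can generate a large mass only if it is common to all of $A_j$, and this is already included in $s_j$. Working down from $j=n$, each rung is corrected only in proportion to its own scale.

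The size of the coefficients follows from the one-loop running. For a quartic potential $\sum\lambda_{ab}x_ax_b$ the scalar loops give
\beq
16\pi^2\frac{d\lambda_{ab}}{d\ln Q}\supset8\sum_c\lambda_{ac}\lambda_{cb}+4\lambda_{ab}\left(\lambda_{aa}+\lambda_{bb}\right)+8\lambda_{ab}^2~.
\eeq
We set $\lambda_{ab}=\lambda\delta_{ab}+K_{ab}$ and $k_0=K_{aa}=\text{Tr}K/N$, and add the gauge and top loops. The quantity $16\pi^2d\lambda/d\ln Q$ then differs from its SM value only by $24\lambda k_0$, while
\beq
16\pi^2\frac{dK_{ab}}{d\ln Q}=8(K^2)_{ab}+\left(24\lambda+12\lambda_t^2-9g^2-3g'^2+8k_0\right)K_{ab}+8\left(K_{ab}\right)^2~.
\eeq
The first two terms preserve the zero eigenvalues of $K$. For $k_0\to0$ they reproduce $\kappa(Q)=Z^2/w$, which is a check on Sec.~\ref{s.tuning}.

Only the last term generates the $\epsilon_j$. The eigenvalues of the matrix with entries $(K_{ab})^2$ are bounded by its row sum,
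\beq
\frac{\text{Tr}K^2}{N}=\frac{\kappa^2(Q)}{N_0}\left(\frac{1}{4^n}+\sum_{j=1}^n\frac{2}{4^j}\right)\leq\frac{3\kappa^2(Q)}{4N_0}~,
\eeq
and similarly $k_0\leq3\kappa(Q)/(4N_0)$. Integrating with $d\kappa/d\ln Q\geq\kappa^2/(2\pi^2)$ we obtain, at first order in $1/N_0$,
\beq
|\epsilon_j|\leq\frac{3\kappa(\Lambda)}{4N_0}~.
\eeq
This bound does not grow with $n$ or with $\ln\Lambda$.

The main effect of $\epsilon_j$ is to shift $m_j^2$ by about $2\epsilon_jF(s_j)$, which is at most a fraction of order $\epsilon_j/\lambda$ of its value. For $\kappa=\pi^2$ and $\lambda\geq0.015$ this is below $500/N_0$. The corrections are therefore at the few percent level for $N_0=10^4$, which corresponds to $N\approx10^{19}$ when $n=25$.

\section{Connections to Colliders and Cosmology\label{s.pheno}}
No new state below $\Lambda$ carries SM gauge charge. The symmetry partners closest to the visible top quark are its $N_0-1$ degenerate copies in $A_0$. Because the portals depend on this block only through its average, its Higgs bosons include $N_0-1$ degenerate states with the SM mass. The phenomenology is that found in~\cite{FootVolkas}: the Higgs couplings are reduced by a factor of $\sqrt{1-1/N_0}$ and the invisible branching fraction is $1/N_0$. For $N_0\geq10^4$ both effects are far below present sensitivity. This is consistent with the no-lose argument of~\cite{CurtinSaraswat}, which assumes a top-partner multiplicity similar to that of the top.

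A large number of species lowers the gravitational cutoff to about $M_\text{Pl}/\sqrt N$~\cite{Dvali}, where $M_\text{Pl}=2.4\times10^{18}$ GeV. For $n=25$ and $N_0=5\times10^5$ this estimate is $10^8$ GeV. The ladder can therefore extend to the scale of quantum gravity, leaving no further hierarchy to explain. One must assume that the physics at this scale respects $\Gamma$ and the collective structure of the quartics, and that it does not induce rapid proton decay.

As in the mirror twin Higgs, each sector contains light photons and neutrinos. A viable cosmology must reheat the visible sector almost exclusively, and to a temperature low enough that the portals remain out of equilibrium. Asymmetric reheating has been realized for two sectors~\cite{Reheat}, but we have not constructed such a history for this model.

\section{Summary\label{s.sum}}
The restriction of neutral naturalness to the little hierarchy is a feature of particular models. A twin stage made of four blocks can be repeated without hard symmetry breaking and without compounding its tuning. In the limit of large blocks, the bound~\eqref{e.main} on the weak scale and the bounds~\eqref{e.der} on its derivatives hold to all orders in the SM couplings, and the corrections to this limit are controlled by the discrete symmetry. At leading logarithmic accuracy they allow a natural cutoff of $10^8$ GeV, compared with about 10 TeV in existing realizations.

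Several questions remain. The soft terms are radiatively stable, but we have assumed that they form a ladder with $t_j\sim m_j^2$ and no large gaps. It would be valuable to obtain such a ladder dynamically, perhaps by breaking the exchange symmetries spontaneously. The number of sectors is also enormous. It is driven mostly by the lowest rungs, where $\lambda$ is largest, so a more efficient first few stages could reduce it substantially and might bring Higgs signals within experimental reach. Finally, the cosmology of these theories has yet to be explored.

\end{document}
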